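\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{dummy}{Dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{theorem}[dummy]{Theorem}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}

\newcommand\bk{\Bbbk}
\newcommand\bZ{\mathbb Z}
\newcommand\bS{\mathbb S}
\newcommand\one{\mathbf 1}
\newcommand\fA{\mathfrak A}
\newcommand\fP{\mathfrak P}
\newcommand\fS{\mathfrak S}
\newcommand\fa{\mathfrak a}
\newcommand\fm{\mathfrak m}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cJ{\mathcal J}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cV{\mathcal V}
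\newcommand\cW{\mathcal W}
\newcommand\rH{\mathrm H}
\newcommand\Ik{\mathrm I_{\bk^\times}}
\newcommand\Rex{\mathbf{Rex}}
\newcommand\Mod{\mathbf{Mod}}
\newcommand\Modf{\mathbf{Mod}^{\mathrm f}}
\newcommand\Vect{\mathbf{Vec}}
\newcommand\SVec{\mathbf{SVec}}
\newcommand\Ver{\mathbf{Ver}}
\newcommand\Id{\mathrm{Id}}
\newcommand\Cl{\mathrm{Cl}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Map{Map}
\DeclareMathOperator\Br{Br}
\DeclareMathOperator\br{br}
\DeclareMathOperator\Tel{Tel}
\DeclareMathOperator\FPdim{FPdim}
\DeclareMathOperator\chr{char}

\title{Fibre 2-Functors Beyond Fusion 2-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D\'ecoppet and Yu proved that a symmetric fusion 2-category in characteristic zero has a fibre 2-functor to $2\SVec$. We remove the hypotheses of finiteness, semisimplicity, and characteristic zero. For a rigid symmetric monoidal 2-category whose identity component splits off, we show that every fibre functor from the endomorphisms of the unit to super vector spaces, or to a Verlinde category $\Ver_{p^n}$, extends to a fibre 2-functor. The extension is unique up to equivalence, and we determine the space of all extensions. Along the way, we classify the exact module categories over $\Ver_{p^n}$.
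\end{abstract}

\maketitle

\section{Introduction}

Topological surface operators form a monoidal 2-category $\fS$, and the line operators form the 1-category $\Omega\fS$ of endomorphisms of its unit. A fibre 2-functor describes a way of condensing all of these operators, and its failure to exist is an anomaly. When $\fS$ is symmetric, the corresponding question for the lines is answered by Deligne's theorem \cite{Del02}: in characteristic zero, a symmetric tensor category has a fibre functor to $\SVec$ exactly when it has moderate growth. One would like to know whether the surfaces can contribute a further obstruction.

D\'ecoppet and Yu \cite{DY} showed that they cannot if $\fS$ is a symmetric \emph{fusion} 2-category over an algebraically closed field of characteristic zero: there is then a fibre 2-functor $\fS\to 2\SVec$. Since then, Tannakian reconstruction for fusion 2-categories has been developed in \cite{Gr,HZ}, and fusion 2-categories have been classified in \cite{DHJ}. Johnson-Freyd and Reutter have announced universal targets for higher semisimple categories \cite{JF}, and a closely related 3-category is constructed in \cite{FST}. These results are semisimple and in characteristic zero. For 1-categories much more is known. In characteristic $p$, the role of $\SVec$ is played by the Verlinde category $\Ver_p$ in the semisimple case \cite{Os,CEO}, and by the higher Verlinde categories $\Ver_{p^n}$ of \cite{BEO} in the finite case \cite{CF,OAI}. Non-semisimple analogues of fusion 2-categories have also recently been introduced \cite{DSZ}.

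In this article we show that the surfaces contribute no obstruction in any of these settings. We work with \emph{symmetric tensor 2-categories} (definition \ref{def:tensor2cat}). These are rigid symmetric monoidal linear 2-categories in which every object is the sum of an object of modules over an algebra in $\Omega\fS$ and an object receiving no nonzero 1-morphism from the unit. They need not be semisimple, their 1-morphisms need not have adjoints, and they may have infinitely many components. The ground field $\bk_0$ is arbitrary. We fix an algebraically closed extension $\bk$ of $\bk_0$, and throughout $\cV$ is one of the following categories over $\bk$:
\[\cV=\SVec\quad(\chr\bk\neq 2),\qquad\text{or}\qquad \cV=\Ver_{p^n}\quad(\chr\bk=p>0,\ 1\le n\le\infty).\]
We write $\Modf(\cV)$ for the 2-category of algebras, bimodules, and bimodule maps in $\cV$.

\begin{maintheorem}\label{main:extension}
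Let $\fS$ be a symmetric tensor 2-category. Every fibre functor $\omega:\Omega\fS\to\cV$ extends to a fibre 2-functor $\fS\to\Modf(\cV)$, uniquely up to equivalence. More precisely, the space of extensions is an Eilenberg--MacLane space $K(\Hom(E,\bk^\times),2)$, for an abelian group $E$ attached to $\fS$ and $\omega$.
\end{maintheorem}

\noindent Every existence theorem for fibre functors to $\cV$ is therefore categorified at once. Let $2\SVec$ and $2\Ver_p$ denote the 2-categories of finite semisimple module categories over $\SVec$ and $\Ver_p$.

\begin{maintheorem}\label{main:deligne}
Let $\fS$ be a symmetric tensor 2-category over $\bk$ such that $\Omega\fS$ is a tensor category.
\begin{enumerate}
\item[a.] If $\chr\bk=0$, then $\fS$ has a fibre 2-functor to $\Modf(\SVec)$ if and only if $\Omega\fS$ has moderate growth.
\item[b.] If $\chr\bk=p$, then $\fS$ has a fibre 2-functor to $\Modf(\Ver_p)$ if and only if $\Omega\fS$ is Frobenius exact and has moderate growth.
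\item[c.] If $\chr\bk=p$ and $\Omega\fS$ is finite, then $\fS$ has a fibre 2-functor to $\Modf(\Ver_{p^n})$ for some $n<\infty$.
\end{enumerate}
If $\fS$ is semisimple, the 2-functors in a and b land in $2\SVec$ and $2\Ver_p$. In particular, a symmetric fusion 2-category has exactly one fibre 2-functor up to equivalence, with target $2\SVec$ in characteristic zero and $2\Ver_p$ in characteristic $p$.
\end{maintheorem}

\noindent The theorem of \cite{DY} is the existence statement of the last sentence in characteristic zero. Note that no growth condition is imposed on the objects of $\fS$.

Our proof follows the three steps of \cite{DY}: condense the lines, show that what remains is grouplike, and split the resulting Picard spectrum. The outcome is the following structure theorem, in which $\Mod(\cV)[E]$ is the 2-category of $E$-graded $\cV$-module categories.

\begin{maintheorem}\label{main:structure}
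Let $\fS$ be a symmetric tensor 2-category. The cocompletion of the base change of $\fS$ along a fibre functor $\omega:\Omega\fS\to\cV$ is equivalent to $\Mod(\cV)[E]$ as a symmetric monoidal 2-category, for some abelian group $E$.
\end{maintheorem}

The last two steps require new arguments. For the second, \cite{DY} uses the theorem of Johnson-Freyd and Yu \cite{JFY} that the simple objects of a strongly fusion 2-category are invertible. We adapt their idea of proving that a product of indecomposable objects is indecomposable. Without semisimplicity, however, indecomposable objects need not be invertible, and we construct invertible objects as sequential colimits instead. The third step depends on the Brauer group of $\cV$, which we compute.

\begin{maintheorem}\label{main:brauer}
Let $1\le n<\infty$. If $p=2$, the only indecomposable exact module category over $\Ver_{p^n}$ is the regular one. If $p$ is odd, there is exactly one other, the category of modules over the Clifford superalgebra on one generator.
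\end{maintheorem}

\noindent The case $n=1$ is known, see for instance \cite{Et}. We are not aware of an earlier proof for $n\ge 2$. Ours relies on the recent theorem of \cite{CF,OAI}, which is not needed when $\cV$ is $\SVec$ or $\Ver_p$. Theorem \ref{main:brauer} identifies the Picard spectrum of $\Modf(\cV)$ with a truncation of the character dual of the sphere spectrum, and this replaces the cohomology computations of \cite{DY}. The idea that this property should single out universal targets comes from \cite{FH,JF}, see also \cite{FST}.

The article is organized as follows. In \S\ref{section:preliminary} we define symmetric tensor 2-categories and state the results on Verlinde categories that we use. In \S\ref{section:algebras} we study simple algebras in $\cV$. In \S\ref{section:basechange} we condense the lines and describe the objects of the resulting 2-category. In \S\ref{section:brauer} we compute the Brauer group of $\cV$, prove the main theorems, and show by examples that their hypotheses are needed.

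\section{Preliminaries on Tensor 2-Categories}\label{section:preliminary}

\subsection{Algebras and Modules}

We follow \cite{EGNO} for tensor categories, and we use \cite{Lu} to handle coherence. In particular, colimits of categories are homotopy colimits. Let $\Rex$ be the $(2,1)$-category of essentially small $\bk_0$-linear categories with finite colimits, right exact linear functors, and natural isomorphisms. It is presentably symmetric monoidal under the Kelly tensor product $\boxtimes$ (see section 3 of \cite{BBJ}). Its finite products and coproducts agree, and are denoted by $\boxplus$.

Let $\cC$ be a commutative algebra in $\Rex$, and write $\Mod(\cC)$ for the symmetric monoidal 2-category of $\cC$-modules in $\Rex$. For an algebra $A$ in $\cC$, we write $\cC_A$ and ${}_A\cC_A$ for the categories of right modules and of bimodules. For every $\cC$-module $\cN$, the product $\cN\boxtimes_\cC\cC_A$ is the category of right $A$-modules in $\cN$, and $\cC_A$ is dualizable with dual $\cC_{A^{op}}$ (apply section 4.8.4 of \cite{Lu} to the ind-completions). In particular,
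\begin{equation}\label{eqn:EW}
\cC_A\boxtimes_\cC\cC_B\simeq\cC_{A\otimes B},\qquad \End_\cC(\cC_A)\simeq{}_A\cC_A.
\end{equation}
We call a $\cC$-module \emph{finite} if it is equivalent to some $\cC_A$. The finite modules form a full sub-2-category $\Modf(\cC)$, which is closed under tensor products, duals, finite direct sums, and direct summands.

\subsection{Symmetric Tensor 2-Categories}

By a \emph{linear 2-category} we mean a category enriched in $\Rex$. Thus its $\Hom$-categories have finite colimits, composition is right exact in each variable, and 2-functors are locally right exact. We use $\Box$ for the monoidal product, $I$ for the unit, and $X^\sharp$ for the dual of $X$. If $\fS$ is symmetric monoidal, then $\Omega\fS=\End_\fS(I)$ is a commutative algebra in $\Rex$.

We say that an object $X$ is \emph{monadic over $I$} if there is a 1-morphism $f:I\to X$ with a right adjoint $f^*$ such that $f^*\circ-:\Hom(Y,X)\to\Hom(Y,I)$ is monadic for every $Y$. When the $\Hom$-categories are abelian, it suffices that the counit $f\circ f^*\Rightarrow\Id_X$ be an epimorphism. Indeed, $f^*\circ -$ is then exact and kills no nonzero object, so Beck's theorem applies.

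\begin{definition}\label{def:tensor2cat}
A symmetric tensor 2-category is an essentially small symmetric monoidal linear 2-category $\fS$ such that:
\begin{enumerate}
\item[a.] Every object has a dual;
\item[b.] Every object is a direct sum $X^0\boxplus X'$, where $X^0$ is monadic over $I$ and $\Hom(I,X')=0$.
\end{enumerate}
\end{definition}

\begin{example}
Every rigid symmetric monoidal semisimple 2-category in the sense of \cite{DR,D}, finite or not, is a symmetric tensor 2-category. Indeed, its 1-morphisms have adjoints, and each object is a finite sum of objects $X_i$ whose identity 1-morphism is simple. If $f_i:I\to X_i$ is nonzero, then the counit $f_i\circ f_i^*\Rightarrow\Id_{X_i}$ is nonzero, hence an epimorphism. We take $X^0$ to be the sum of the $X_i$ for which such an $f_i$ exists, and $f=(f_i)$.
\end{example}

\begin{example}
Let $\fS$ be rigid symmetric monoidal. Suppose that, as a linear 2-category, it has a direct summand $\Modf(\cC)$ for a symmetric tensor category $\cC$, with $I$ the regular module. Then axiom b holds, with $f$ the free module functor $\cC\to\cC_A$. This is the natural situation in the finite non-semisimple setting, compare \cite{DSZ}.
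\end{example}

\begin{definition}
A fibre functor $\Omega\fS\to\cV$ is a right exact $\bk_0$-linear symmetric monoidal functor. A fibre 2-functor $\fS\to\Modf(\cV)$ is a symmetric monoidal linear 2-functor.
\end{definition}

\noindent If $\Omega\fS$ is a tensor category, fibre functors are automatically exact and faithful (see 2.10 of \cite{Del90}). The same then holds locally for fibre 2-functors, by proposition \ref{prop:properties} below. A fibre 2-functor $F$ restricts to a fibre functor $\Omega F$. The \emph{space of extensions} of $\omega$ is the homotopy fibre of $F\mapsto\Omega F$ over $\omega$.

\subsection{Verlinde Categories}

Let $\chr\bk=p>0$. The finite symmetric tensor categories $\Ver_p\subset\Ver_{p^2}\subset\cdots$ are constructed in \cite{BEO}, and $\Ver_{p^\infty}$ is their union. We have $\Ver_2=\Vect$. Tensor subcategories are always full and closed under subquotients. For $p^n>2$, the category $\Ver_{p^n}$ is $\bZ_2$-graded with even part $\Ver^+_{p^n}$. We need the following facts from theorem 1.3 and section 4 of \cite{BEO}.

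\begin{theorem}\label{thm:BEO}
Let $n<\infty$.
\begin{enumerate}
\item[a.] Every symmetric tensor functor out of $\Ver_{p^n}$ is an equivalence onto a tensor subcategory.
\item[b.] For $p$ odd, $\Ver_{p^n}=\Ver^+_{p^n}\boxtimes\SVec$, and the odd line is the only nontrivial invertible object. For $p=2$, there is no nontrivial invertible object.
\item[c.] The tensor subcategories of $\Ver_{p^n}$ are $\Ver_{p^m}$ and $\Ver^+_{p^m}$ with $m\le n$, together with $\Vect$ and, for $p$ odd, $\SVec$.
\item[d.] There is a simple object $T$ of $\Ver_{p^{n+1}}$ such that $T\otimes T^*$ generates $\Ver^+_{p^{n+1}}$, and the latter is not contained in $\Ver_{p^n}$. For $p=2$, the category $\Ver^+_{2^{n+1}}$ contains $\Ver_{2^n}$ and has the same simple objects.
\end{enumerate}
\end{theorem}

\noindent Part a also holds for $\SVec$, since an invertible object with self-braiding $-1$ is not the unit. The next result is theorem B of \cite{CF}, also obtained in \cite{OAI}. The fusion case is theorem 1.5 of \cite{Os}.

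\begin{theorem}\label{thm:CF}
Every finite symmetric tensor category over $\bk$ has a symmetric tensor functor to $\Ver_{p^N}$ for some $N<\infty$. If it is fusion, one can take $N=1$.
\end{theorem}

\section{Simple Algebras and Their Modules}\label{section:algebras}

From now on, $\boxtimes$ between $\cV$-modules means $\boxtimes_\cV$. Ideals are two-sided. An algebra is \emph{simple} if it is nonzero and has no proper nonzero ideal.

\subsection{Simple Algebras}

By theorem 7.1 of \cite{CSZ}, the following are equivalent for an algebra $A$ in a finite tensor category: its category of modules is an exact module category; it has no nonzero nilpotent ideal; it is a finite product of simple algebras. If $A$ is simple, its bimodules therefore form a finite tensor category. This has the same Frobenius--Perron dimension as the original category, by corollary 3.43 of \cite{EO}.

In the next three proofs we may assume that $\cV$ is finite. Indeed, finitely many objects of $\Ver_{p^\infty}$ lie in some $\Ver_{p^n}$, together with all their subquotients. Much stronger results on commutative algebras in $\Ver_{p^n}$ can be found in \cite{CFNO}.

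\begin{lemma}\label{lem:azumaya}
Let $S$ be a simple algebra in $\cV$. The functor $\cV\to{}_S\cV_S$ given by $Y\mapsto Y\otimes S$ is an equivalence. In particular, $\cV_S$ is an invertible $\cV$-module.
\end{lemma}

\begin{proof}
First let $Z$ be a simple commutative algebra. The category $\cV_Z$ is the full subcategory of ${}_Z\cV_Z$ on the subquotients of the bimodules $Y\otimes Z$. It is thus the image of a tensor functor, hence a tensor category, and it is symmetric. By theorem \ref{thm:BEO}a, the free module functor $\cV\to\cV_Z$ is fully faithful. So $\Hom(Y,\one)\cong\Hom(Y,Z)$ for all $Y$, and $Z=\one$.

Now let $Z\subseteq S$ be the centre of $S$, which represents $Y\mapsto\Hom_{S\text{-}S}(Y\otimes S,S)$. A nilpotent ideal of $Z$ generates a nilpotent ideal of $S$, and so is zero. Hence $Z$ is a product of simple commutative algebras, that is, of copies of $\one$. By Schur's lemma $\Hom(\one,Z)=\End_{S\text{-}S}(S)=\bk$, so $Z=\one$. It follows that
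\[\Hom_{S\text{-}S}(Y\otimes S,Y'\otimes S)\cong\Hom(Y'^*\otimes Y,Z)\cong\Hom(Y,Y').\]
A fully faithful tensor functor between finite tensor categories of equal Frobenius--Perron dimension is an equivalence (proposition 6.3.3 of \cite{EGNO}). The last claim follows from \eqref{eqn:EW}.
\end{proof}

\begin{lemma}\label{lem:quotients}
Let $A$ and $B$ be algebras in $\cV$. The simple quotients of $A\otimes B$ are exactly the algebras $S\otimes S'$, with $S$ and $S'$ simple quotients of $A$ and $B$.
\end{lemma}

\begin{proof}
Let $S$ and $S'$ be simple. By lemma \ref{lem:azumaya}, tensoring with $S$ is an equivalence from $S'$-bimodules to $S\otimes S'$-bimodules. So $S\otimes S'$ is a simple bimodule over itself, that is, a simple algebra. Let $\fa$ and $\mathfrak b$ be the largest nilpotent ideals of $A$ and $B$, so that $A/\fa=\prod_iS_i$ and $B/\mathfrak b=\prod_jS'_j$ with simple factors. The ideal $\fa\otimes B+A\otimes\mathfrak b$ is nilpotent, so it vanishes in every simple quotient of $A\otimes B$. The quotient by it is $\prod_{i,j}S_i\otimes S'_j$, whose simple quotients are its factors.
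\end{proof}

\begin{lemma}\label{lem:local}
Let $Z$ and $Z'$ be commutative algebras in $\cV$. If the rings $\Hom(\one,Z)$ and $\Hom(\one,Z')$ are local, then so is $\Hom(\one,Z\otimes Z')$.
\end{lemma}

\begin{proof}
Let $\fm_1,\dots,\fm_r$ be the maximal ideals of $Z$. Their intersection is the largest nilpotent ideal, so $\fm_1^s\cdots\fm_r^s=0$ for some $s$. The ideals $\fm_i^s$ are pairwise comaximal, so $Z\cong\prod_iZ/\fm_i^s$ by the Chinese remainder theorem, whose usual proof applies. Hence $r=1$. The same holds for $Z'$, so $Z\otimes Z'$ has exactly one maximal ideal by lemma \ref{lem:quotients}. The finite dimensional commutative algebra $\Hom(\one,Z\otimes Z')$ is thus nonzero and has no nontrivial idempotent.
\end{proof}

\subsection{Points of a Finite Module}

We need a version of lemma \ref{lem:quotients} that does not refer to a choice of algebras.

\begin{definition}
A full subcategory of a finite $\cV$-module is closed if it is stable under finite direct sums, subquotients, and the action of $\cV$. A point is a minimal nonzero closed subcategory.
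\end{definition}

\begin{lemma}\label{lem:points}
The points of $\cV_A$ are the subcategories $\cV_S$, with $S$ a simple quotient of $A$. Consequently, for finite modules $\cM$ and $\cM'$:
\begin{enumerate}
\item[a.] If $\cM$ is nonzero, it has a point. Every point $\cP$ is an invertible module, and the inclusion $\cP\to\cM$ has a left adjoint in $\Mod(\cV)$, which is a retraction.
\item[b.] The points of $\cM\boxtimes\cM'$ are the products $\cP\boxtimes\cP'$ of points of $\cM$ and $\cM'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cN\subseteq\cV_A$ be closed. Since $A$ has finite length, there is a smallest right submodule $\fa\subseteq A$ with $A/\fa$ in $\cN$. For $m$ in $\cN$, the action is adjoint to a map of right modules $A\to m^*\otimes m$. Its image lies in $\cN$, so $\fa$ annihilates $m$. Taking $m=A/\fa$ shows that $\fa$ is an ideal. Conversely, every $A/\fa$-module $m$ is a quotient of $m\otimes A/\fa$, and so lies in $\cN$. Thus $\fa\mapsto\cV_{A/\fa}$ is an order-reversing bijection from ideals to closed subcategories, which proves the first claim. Part a follows from lemma \ref{lem:azumaya}, the left adjoint being $-\otimes_AS$. Part b follows from lemma \ref{lem:quotients}.
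\end{proof}

An \emph{idempotent monad} on an object $X$ of a 2-category is a 1-morphism $e:X\to X$ with a 2-morphism $\theta:\Id_X\Rightarrow e$ such that $e\circ\theta$ and $\theta\circ e$ are invertible. For any $e:X\to X$, we write $\Tel(e)$ for the colimit of $X\xrightarrow{e}X\xrightarrow{e}\cdots$. It depends only on the isomorphism class of $e$, as the indexing category is free.

\begin{lemma}\label{lem:telescope}
Let $\cM$ be a finite $\cV$-module.
\begin{enumerate}
\item[a.] If $t$ is an idempotent monad on $\cM$ in $\Mod(\cV)$, then $\Tel(t)$ is the category of $t$-modules, and it is finite.
\item[b.] If $\cM\neq0$, and $\cN$ is a $\cV$-module such that $\cN\boxtimes\cM$ is finite, then $\cN$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\cM=\cV_A$. By \eqref{eqn:EW}, we have $t=-\otimes_AB$ for a map of algebras $A\to B$, and the category of $t$-modules is $\cV_B$. Thus $t=u\circ v$, with $v$ induction and $u$ restriction, and $v\circ u\cong\Id$ as $t$ is idempotent. By cofinality, $\Tel(u\circ v)\simeq\Tel(v\circ u)\simeq\cV_B$. For part b, let $\cP$ be a point of $\cM$, and $t$ the associated idempotent monad. Then $\cN\boxtimes\cP\simeq\Tel(\Id_\cN\boxtimes t)$ is finite by part a, and we tensor with the finite module $\cP^{-1}$.
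\end{proof}

\section{The 2-Category of Modules over a Fibre Functor}\label{section:basechange}

In this section, we fix a symmetric tensor 2-category $\fS$, write $\cC=\Omega\fS$, and fix a fibre functor $\omega:\cC\to\cV$. In \cite{DY}, the lines are condensed by taking modules over a separable algebra in $\fS$. In our generality, that algebra need not be separable, nor even belong to $\fS$, so we first cocomplete.

\subsection{Base Change}

Let $\fP$ be the category of $\Rex$-enriched presheaves on $\fS$. Under Day convolution, it is a presentably symmetric monoidal $\Rex$-algebra containing $\fS$ as a full symmetric monoidal sub-2-category. Symmetric monoidal linear 2-functors from $\fS$ to any presentably symmetric monoidal $\Rex$-algebra extend uniquely to cocontinuous maps of $\Rex$-algebras out of $\fP$ (see \cite{Hin}, and section 4.1 of \cite{St}). Colimits and the action of $\Rex$ are computed objectwise, and $\fS$ generates $\fP$ under these operations.

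Since $\End(I)=\cC$, there is a cocontinuous symmetric monoidal functor $\iota_\cC:\Mod(\cC)\to\fP$, given by $\iota_\cC(\cM)(Y)=\cM\boxtimes_\cC\Hom(Y,I)$. Through $\omega$, the category $\cV$ is a commutative algebra in $\Mod(\cC)$. We set
\begin{equation}\label{eqn:pushout}
\fA:=\Mod_\fP(\iota_\cC\cV)\simeq\fP\otimes_{\Mod(\cC)}\Mod(\cV).
\end{equation}
The right hand side is a pushout of presentably symmetric monoidal categories (sections 4.8.4 and 4.8.5 of \cite{Lu}). This is the cocompleted base change of theorem \ref{main:structure}. We write $X\mapsto X_\omega$ for the free module 2-functor $\fS\to\fA$, and $\iota:\Mod(\cV)\to\fA$ for the other structure map. Both are symmetric monoidal.

The right adjoint $\Gamma=\Hom_\fA(I,-)$ of $\iota$ evaluates the underlying presheaf at $I$, so it preserves colimits. Moreover, the canonical map
\begin{equation}\label{eqn:projection}
\cM\boxtimes\Gamma X\longrightarrow\Gamma(\iota\cM\,\Box\,X)
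\end{equation}
is an equivalence. Indeed, both sides are cocontinuous in $\cM$, and they agree on free $\cV$-modules because $\Rex$ acts objectwise. As $\Gamma I=\cV$, it follows that $\iota$ is fully faithful. Its image is closed under colimits and retracts. If $X$ is dualizable, then $\End(X)\simeq\Gamma(X\Box X^\sharp)$, and this is an algebra in $\Mod(\cV)$.

For $X$ in $\fA$, let $R_X$ be the commutative ring of endomorphisms of $\Id_X$. An idempotent of $R_X$ splits each value of the presheaf $X$ into a product of two categories, compatibly with all the structure. Hence direct summands of $X$ correspond to idempotents of $R_X$, and any two decompositions of $X$ have a common refinement.

Let $\fS_\omega\subseteq\fA$ be the full sub-2-category on the direct summands of the objects $X_\omega$. Its objects are dualizable, and it is closed under $\Box$, duals, and direct summands.

\begin{lemma}\label{lem:split}
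Let $X$ be an object of $\fS_\omega$. Then $\Gamma X$ is finite, and $X\simeq\iota\Gamma X\boxplus X'$ with $\Gamma X'=0$. Further, $R_X$ is finite dimensional over $\bk$. In particular, $X$ is a finite direct sum of indecomposable objects, and $X$ is indecomposable if and only if $R_X$ is local.
\end{lemma}

\begin{proof}
Let $X^0$ in $\fS$ be monadic over $I$ through $f$, and let $A=f^*\circ f$. The right $A$-module $f$ defines a map $\iota_\cC(\cC_{A^{op}})\to X^0$ in $\fP$. At an object $Y$, it sends a left $A$-module $g$ in $\Hom(Y,I)$ to $f\circ_Ag$. This is the left adjoint of the comparison functor, so it is an equivalence. Hence $X^0_\omega\simeq\iota(\cV_{\omega(A)^{op}})$. On the other hand, if $\Hom_\fS(I,X')=0$, then $\Gamma X'_\omega\simeq\cV\boxtimes_\cC\Hom_\fS(I,X')=0$, by the analogue of \eqref{eqn:projection} for $\iota_\cC$.

This proves the first claim for the objects $X_\omega$. It passes to their summands by taking common refinements. Finally, $R_X$ is the endomorphism ring of an object of the finite module $\Gamma(X\Box X^\sharp)$.
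\end{proof}

\subsection{Indecomposable Objects}

For $X$ and $Y$ in $\fS_\omega$, the monoidal product gives a $\cV$-module functor
\begin{equation}\label{eqn:kunneth}
\End(X)\boxtimes\End(Y)\longrightarrow\End(X\Box Y).
\end{equation}
By duality, it is the canonical map $\Gamma(X\Box X^\sharp)\boxtimes\Gamma(Y\Box Y^\sharp)\to\Gamma(X\Box X^\sharp\Box Y\Box Y^\sharp)$. Lemma \ref{lem:split} and \eqref{eqn:projection} show that it is the inclusion of a direct summand, and that it is an equivalence if $X\Box X^\sharp$ lies in the image of $\iota$. The next result generalizes the key step of \cite{JFY}.

\begin{proposition}\label{prop:indecomposable}
If $X$ and $Y$ are indecomposable objects of $\fS_\omega$, then so is $X\Box Y$. In particular, $X\Box X^\sharp\simeq\iota\cM$ for a nonzero finite module $\cM$.
\end{proposition}

\begin{proof}
Let $Z_X$ be the internal endomorphism algebra of $\Id_X$ in the finite $\cV$-module $\End(X)$. It represents $U\mapsto\Hom(U\otimes\Id_X,\Id_X)$, so $\Hom(\one,Z_X)=R_X$. Composition in $\End(X)$ is $\cV$-bilinear with unit $\Id_X$, so $Z_X$ is commutative by the Eckmann--Hilton argument.

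For $m$ in $\cV_A$, the internal endomorphism algebra $\underline{\End}_A(m)$ is the centralizer of $A$ in $m\otimes m^*$. For $n$ in $\cV_B$, the centralizer of $A\otimes B$ acting on $m\otimes n$ is the intersection of those of $A$ and $B$. As $\otimes$ is exact, this gives
\[\underline{\End}_{A\otimes B}(m\otimes n)\cong\underline{\End}_A(m)\otimes\underline{\End}_B(n).\]
The functor \eqref{eqn:kunneth} is fully faithful and sends $\Id_X\boxtimes\Id_Y$ to $\Id_{X\Box Y}$. Therefore $R_{X\Box Y}\cong\Hom(\one,Z_X\otimes Z_Y)$, which is local by lemma \ref{lem:local}.

Since $R_{X^\sharp}\cong R_X$, the object $X\Box X^\sharp$ is indecomposable. As $\Gamma(X\Box X^\sharp)=\End(X)$ is nonzero, the last claim follows from lemma \ref{lem:split}.
\end{proof}

\begin{theorem}\label{thm:grouplike}
Every indecomposable object $X$ of $\fS_\omega$ is equivalent to $L\Box\iota\cN$, with $L$ an invertible object of $\fA$ and $\cN$ a nonzero finite $\cV$-module.
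\end{theorem}

\begin{proof}
By proposition \ref{prop:indecomposable}, we can write $X\Box X^\sharp\simeq\iota\cV_A$ with $A\neq0$. Then \eqref{eqn:kunneth} is an equivalence
\begin{equation}\label{eqn:factor}
\End(X)\boxtimes\End(X^\sharp)\simeq\End(X\Box X^\sharp)\simeq{}_A\cV_A,
\end{equation}
which sends $\Id_X\boxtimes\Id_{X^\sharp}$ to $A$. Choose a simple quotient $S$ of $A$, and let $t=-\otimes_AS$ be the corresponding idempotent monad on $\cV_A$. We will write $t$ as the product of an idempotent monad on $X$ and one on $X^\sharp$.

The subcategory ${}_S\cV_S$ is a point of ${}_A\cV_A$. The reflection of the bimodule $A$ onto it is the quotient map $A\to S$, which is the unit of $t$. By lemma \ref{lem:points}b, this point corresponds under \eqref{eqn:factor} to $\cP\boxtimes\cP'$, for points $\cP$ of $\End(X)$ and $\cP'$ of $\End(X^\sharp)$. Let $\theta:\Id_X\Rightarrow e$ and $\theta':\Id_{X^\sharp}\Rightarrow e'$ be the reflections onto $\cP$ and $\cP'$. Then $\theta\boxtimes\theta'$ is the reflection onto $\cP\boxtimes\cP'$. Hence $e\Box e'\cong\iota(t)$, and this isomorphism identifies $\theta\Box\theta'$ with the unit of $t$.

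Let $a:\cV\to\cP$ and $a':\cV\to\cP'$ be the module functors sending $\one$ to $e$ and $e'$. The functor $a\boxtimes a'$ sends $\one$ to $S$, so it is an equivalence by lemma \ref{lem:azumaya}. The factorizations
\[a\boxtimes a'\cong(\Id_\cP\boxtimes a')\circ a\cong(a\boxtimes\Id_{\cP'})\circ a'\]
show that $a$ has a left inverse and that $a\boxtimes\Id_{\cP'}$ has a right inverse. Since $\cP'$ is invertible, $a$ is an equivalence, and by symmetry so is $a'$. Composing their inverses with the reflections, we get module functors $q:\End(X)\to\cV$ and $q':\End(X^\sharp)\to\cV$ with $q(e)\cong\one\cong q'(e')$.

We claim that $(e,\theta)$ and $(e',\theta')$ are idempotent monads. Let $\phi:e\Rightarrow e^2$ be either $e\circ\theta$ or $\theta\circ e$, and let $\phi':e'\Rightarrow e'^2$ be the corresponding map. As $t$ is idempotent, $\phi\boxtimes\phi'$ is invertible. So $\phi\boxtimes e'$ is a split monomorphism, and applying $\Id\boxtimes q'$ shows that $\phi$ is one. The same holds for $\phi'$. Write $e^2=e\oplus c$ and $e'^2=e'\oplus c'$. The invertibility of $\phi\boxtimes\phi'$ forces $c\boxtimes e'=0$ and $e\boxtimes c'=0$. Applying $\Id\boxtimes q'$ and $q\boxtimes\Id$ gives $c=0$ and $c'=0$, which proves the claim.

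Finally, we form colimits in $\fA$. The product $\Box$ is cocontinuous in each variable, and the diagonal of $\mathbb N\times\mathbb N$ is cofinal. Therefore
\[\Tel(e)\Box\Tel(e')\simeq\Tel(e\Box e')\simeq\iota\Tel(t)\simeq\iota\cV_S.\]
This is invertible by lemma \ref{lem:azumaya}, so $\Tel(e')$ is invertible. Further, $\Id_X\Box e'$ is an idempotent monad on $\iota\cV_A$. By lemma \ref{lem:telescope}a, we have $X\Box\Tel(e')\simeq\Tel(\Id_X\Box e')\simeq\iota\cN$ with $\cN$ finite. We take $L=\Tel(e')^{-1}$. The module $\cN$ is nonzero because $X$ is.
\end{proof}

Let $\Br(\cV)$ be the group of equivalence classes of invertible finite $\cV$-modules. Let $G$ be the set of equivalence classes of invertible objects $L$ of $\fA$ such that $L\Box\iota\cN$ lies in $\fS_\omega$ for some nonzero finite module $\cN$. Products and duals of nonzero finite modules are nonzero, so $G$ is an abelian group. It contains $\Br(\cV)$ through $\iota$. The group appearing in theorems \ref{main:extension} and \ref{main:structure} is
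\[E:=G/\Br(\cV).\]

\begin{lemma}\label{lem:orthogonal}
If $L\in G$ has nonzero image in $E$, then $\Gamma L=0$.
\end{lemma}

\begin{proof}
Let $X=L\Box\iota\cN$ be in $\fS_\omega$. Passing to a summand, we may assume that $\cN$ is indecomposable, and then so is $X$. Let $\cP$ be a point of $\cN$, so that $L\Box\iota\cP$ is a retract of $X$. If $\Gamma X=0$, then $\cP\boxtimes\Gamma L=0$ by \eqref{eqn:projection}, and so $\Gamma L=0$. Otherwise, $X\simeq\iota\Gamma X$ by lemma \ref{lem:split}. Then $L\Box\iota\cP$, and hence $L$, lies in the image of $\iota$, say $L\simeq\iota\cJ$. As $\cJ\boxtimes\cN\simeq\Gamma X$ is finite, so is $\cJ$ by lemma \ref{lem:telescope}b. Thus $L\in\Br(\cV)$, contrary to our assumption.
\end{proof}

\section{Brauer Group Computations}\label{section:brauer}

\subsection{The Brauer Spectrum}

The invertible objects of $\Modf(\cV)$ form a connective spectrum $\br(\cV)$. Its homotopy groups are $\Br(\cV)$ in degree $0$, the group of invertible objects of $\cV$ in degree $1$, and $\bk^\times$ in degree $2$. If $\cV_A$ is invertible, then ${}_A\cV_A\simeq\cV$ with $A$ corresponding to $\one$, so $A$ is simple. By lemma \ref{lem:azumaya}, $\Br(\cV)$ is thus the set of Morita classes of simple algebras. For $\cV$ finite, it is the set of indecomposable exact module categories up to equivalence.

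As $\bk^\times$ is divisible, there is a spectrum $\Ik$ such that
\begin{equation}\label{eqn:dual}
[Y,\Sigma^2\Ik]\cong\Hom(\pi_2Y,\bk^\times)
\end{equation}
naturally in the spectrum $Y$. The identity of $\bk^\times$ gives a map
\[\delta:\br(\cV)\longrightarrow\tau_{\ge0}\Sigma^2\Ik.\]
We have $\pi_j\Sigma^2\Ik=\Hom(\pi_{2-j}\bS,\bk^\times)$, and $\delta$ sends $x\in\pi_j\br(\cV)$ to the character $\alpha\mapsto\alpha\cdot x$. Recall that $\pi_1\bS$ and $\pi_2\bS$ have order two and are generated by $\eta$ and $\eta^2$, and that $\eta\cdot x$ is the self-braiding of $x$. For $\chr\bk\neq2$, let $\Cl$ be the Clifford superalgebra on one odd generator.

\begin{lemma}\label{lem:delta}
The map $\delta$ is bijective on $\pi_1$ and $\pi_2$, and surjective on $\pi_0$. If $\chr\bk\ne2$, it is nonzero on $\cV_{\Cl}$.
\end{lemma}

\begin{proof}
The claim for $\pi_2$ holds by construction. In characteristic two, $\pi_0$ and $\pi_1$ of the target vanish, and so does $\pi_1\br(\cV)$ by theorem \ref{thm:BEO}b. Otherwise, these three groups have order two. The odd line has self-braiding $-1$, which settles $\pi_1$. The self-braiding of $\cV_\Cl$ is induced by the automorphism of $\Cl\otimes\Cl\cong\End(\bk^{1|1})$ exchanging the two generators. It is nontrivial on the commutative even part, so it is implemented by an odd element. Hence $\eta\cdot\cV_\Cl$ is the odd line, and $\eta^2\cdot\cV_\Cl=-1$.
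\end{proof}

Let $\Br_0(\cV)$ be the kernel of $\delta$ on $\pi_0$. By lemma \ref{lem:delta}, the fibre of $\delta$ is the Eilenberg--MacLane spectrum $\rH\Br_0(\cV)$. We will show that it vanishes by building symmetric tensor categories out of it.

\begin{lemma}\label{lem:extension}
Assume that $\cV$ is finite, and let $K$ be a subgroup of $\Br_0(\cV)$. There is a $K$-graded symmetric tensor category $\cD=\bigoplus_{h\in K}\cD_h$ with $\cD_0=\cV$, such that the $\cV$-module $\cD_h$ has class $h$.
\end{lemma}

\begin{proof}
The map $\rH K\to\rH\Br_0(\cV)\to\br(\cV)$ is a symmetric monoidal functor $h\mapsto\cD_h$ from the discrete category $K$ to $\Mod(\cV)$. Its colimit $\cD$ is a commutative algebra in $\Mod(\cV)$, and the multiplication maps $\cD_g\boxtimes\cD_h\to\cD_{g+h}$ are equivalences. Each $\cD_h$ is a finite abelian category, so it only remains to prove rigidity.

Let $x$ be in $\cD_h$. As $\cD_h$ is an exact module category, $\underline{\Hom}(x,-):\cD_h\to\cV$ is an exact module functor. So the functor $\cV\to\cD_h$ sending $\one$ to $x$ has a right adjoint in $\Mod(\cV)$. Applying $\cD\boxtimes-$ and using $\cD\boxtimes\cD_h\simeq\cD$, we find that $-\otimes x$ has a right adjoint as a $\cD$-module endofunctor of $\cD$. This says that $x$ is dualizable.
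\end{proof}

The next proof shows that a top alternating power is invertible. The use of alternating powers, and of the modular representation theory of symmetric groups to bound them, is taken from \cite{CEO}.

\begin{lemma}\label{lem:torsion}
For $\cV=\Ver_{p^n}$ with $n<\infty$, the group $\Br_0(\cV)$ is torsion.
\end{lemma}

\begin{proof}
Otherwise, lemma \ref{lem:extension} gives a $\bZ$-graded symmetric tensor category $\cD$ such that $\cD_d\not\simeq\cV$ as a module for $d\ne0$. Let $x\ne0$ be in $\cD_1$, and let $c=\FPdim(x\otimes x^*)$, computed in $\cV$. Then
\[\dim\End(x^{\otimes m})=\dim\Hom\big(\one,(x\otimes x^*)^{\otimes m}\big)\le c^m.\]
Let $a_m\in\bk S_m$ be the antisymmetrizer, and $\Lambda^m$ its image on $x^{\otimes m}$. If $\Lambda^m=0$ then $\Lambda^{m+1}=0$, as $a_{m+1}$ is a multiple of $a_m$. We claim that $\Lambda^m=0$ for some $m$.

Suppose that $\Lambda^m\neq0$. Then $\bk S_m\to\End(x^{\otimes m})$ is injective on the injective hull of $\bk a_m$ in the regular module. Up to a sign twist, this hull is the projective cover of the trivial module. By Brauer reciprocity, $c^m\ge\dim S^\lambda$ for every Specht module $S^\lambda$ with a trivial composition factor. By theorem 24.4 of \cite{Ja}, $S^\lambda$ has a trivial submodule when $\lambda$ is a rectangle with $s$ rows of length $\ell=p^r-1$. For this $\lambda$ we have $m=s\ell$, and the hook formula gives
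\[\dim S^\lambda=(s\ell)!\prod_{i=0}^{s-1}\frac{i!}{(\ell+i)!}.\]
The $m$-th root of this number tends to $s$ as $r\to\infty$. Choosing $s>c$ and $r$ large proves the claim.

Now twist the braiding of $\cD$ by the Koszul sign of its grading. Then $\Lambda=\bigoplus_m\Lambda^m$ is the Nichols algebra of $x$, that is, the image of the canonical map of Hopf algebras from the tensor algebra to the shuffle algebra. By the claim, it is a Hopf algebra in a rigid braided abelian category. For any such Hopf algebra, the object of left integrals, which is the largest subobject on which left multiplication factors through the counit, is invertible \cite{BKLT,Ta}. The top nonzero piece $\Lambda^d$, where $d\ge1$, is contained in this simple object, so it is invertible. Tensoring with it gives an equivalence of modules $\cV\simeq\cD_d$, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:brauer}
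The map $\delta:\br(\cV)\to\tau_{\ge0}\Sigma^2\Ik$ is an equivalence. Thus $\Br(\cV)$ is trivial in characteristic two, and otherwise it has order two and is generated by $\cV_\Cl$.
\end{theorem}

\begin{proof}
By lemma \ref{lem:delta}, we have to show that $\Br_0(\cV)=0$. For $\SVec$, this is the classification of simple superalgebras \cite{Wa}. Every simple algebra in $\Ver_{p^\infty}$ lies in some $\Ver_{p^n}$, so we may assume that $\cV=\Ver_{p^n}$ with $n<\infty$.

We first show that an object $y$ of $\Ver_{p^N}$, $N\ge n$, lies in $\cV$ as soon as $y\otimes y^*$ does. We may assume $y\neq0$. Let $z$ be a simple subobject of $y$, and let $\cW$ be the tensor subcategory generated by $\cV$ and $z$. Every simple object $w$ of $\cW$ is a subquotient of some $U\otimes z^{\otimes i}\otimes(z^*)^{\otimes j}$ with $U$ in $\cV$. Since $z\otimes z^*$ lies in $\cV$, so does $w\otimes w^*$. If $z$ were not in $\cV$, then $\cW$ would contain $\Ver_{p^{n+1}}$ by parts c and d of theorem \ref{thm:BEO}, and taking $w=T$ would contradict part d. So $z$ is in $\cV$. Now $y\otimes z^*$ is a quotient of $y\otimes y^*$, and $y$ is a subobject of $y\otimes z^*\otimes z$. Hence $y$ is in $\cV$.

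Let $h\in\Br_0(\cV)$. By lemma \ref{lem:torsion}, it generates a finite group, so the associated category $\cD$ of lemma \ref{lem:extension} is finite. If $n=1$, it is fusion. Theorem \ref{thm:CF} gives a symmetric tensor functor $\varphi:\cD\to\Ver_{p^N}$ with $N\geq n$. By theorem \ref{thm:BEO}a, $\varphi$ identifies $\cV$ with a tensor subcategory, which contains $\SVec$ if $p$ is odd. Such subcategories form a chain, so they are determined by their Frobenius--Perron dimension. Hence $\varphi$ restricts to an autoequivalence of $\cV$.

Let $x\neq0$ be in $\cD_h$. Its internal endomorphism algebra is $A=x\otimes x^*$. As $\cD_h$ is exact and indecomposable, $\cD_h\simeq\cV_A$ by theorem 7.10.1 of \cite{EGNO}. The object $\varphi(x)\otimes\varphi(x)^*=\varphi(A)$ lies in $\cV$, so $\varphi(x)$ does too. Thus $\varphi(x)\cong\varphi(U)$ for some nonzero $U$ in $\cV$. As $\varphi$ is fully faithful on $\cV$, we get $A\cong U\otimes U^*$ as algebras. Hence $h=0$.
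\end{proof}

\noindent In particular, this proves theorem \ref{main:brauer}.

\subsection{Fibre 2-Functors}

We return to the notation of \S\ref{section:basechange}. Let $\Mod(\cV)[E]$ be the category of functors $E\to\Mod(\cV)$ with Day convolution. Cocontinuous maps of commutative $\Mod(\cV)$-algebras out of it are the same as symmetric monoidal functors out of the discrete category $E$.

\begin{proof}[Proof of theorem \ref{main:structure}]
Let $\mathfrak g$ be the connective spectrum of invertible objects of $\fA$ whose class lies in $G$. As $\iota$ is fully faithful, there is a cofibre sequence
\[\br(\cV)\longrightarrow\mathfrak g\longrightarrow\rH E.\]
The first map is bijective on $\pi_2$, so $\delta$ extends to $\mathfrak g$ by \eqref{eqn:dual}. By theorem \ref{thm:brauer}, this extension gives a retraction of $\mathfrak g$ onto $\br(\cV)$, and the sequence splits. A section is a symmetric monoidal functor $E\to\fA$, $g\mapsto L_g$, where $L_g$ has image $g$ in $E$. It induces a map of commutative $\Mod(\cV)$-algebras
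\[\Phi:\Mod(\cV)[E]\longrightarrow\fA,\qquad(\cM_g)_{g\in E}\mapsto\coprod_{g\in E}\iota\cM_g\,\Box\,L_g.\]
The right adjoint of $\Phi$ sends $X$ to $(\Gamma(X\Box L_{-h}))_{h\in E}$. Since $\Gamma$ is cocontinuous, \eqref{eqn:projection} and lemma \ref{lem:orthogonal} give
\[\Gamma\Big(\coprod_g\iota\cM_g\,\Box\,L_{g-h}\Big)\simeq\coprod_g\cM_g\boxtimes\Gamma L_{g-h}\simeq\cM_h.\]
So the unit of the adjunction is an equivalence, and $\Phi$ is fully faithful. Its image is closed under colimits and under the action of $\Mod(\cV)$. It contains $\fS_\omega$ by lemma \ref{lem:split} and theorem \ref{thm:grouplike}. As $\fS_\omega$ generates $\fA$ under these operations, $\Phi$ is an equivalence.
\end{proof}

\begin{proof}[Proof of theorem \ref{main:extension}]
Symmetric monoidal linear 2-functors $F:\fS\to\Mod(\cV)$ are the same as cocontinuous maps of commutative $\Rex$-algebras $\fP\to\Mod(\cV)$. Fibre functors $\cC\to\cV$ are the same as such maps $\Mod(\cC)\to\Mod(\cV)$, by corollary 4.8.5.21 of \cite{Lu}. Under these identifications, $F\mapsto\Omega F$ is restriction along $\iota_\cC$. By \eqref{eqn:pushout}, its fibre over $\omega$ is the space of cocontinuous maps of commutative $\Mod(\cV)$-algebras $\widetilde F:\fA\to\Mod(\cV)$. By theorem \ref{main:structure}, this is the space of symmetric monoidal functors $E\to\Mod(\cV)$, through $g\mapsto\widetilde F(L_g)$.

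If every $\widetilde F(L_g)$ is finite, then $F$ takes values in $\Modf(\cV)$ by theorem \ref{thm:grouplike}. Conversely, if $F$ takes finite values, then so does $\widetilde F$ on $\fS_\omega$, and every $\widetilde F(L_g)$ is finite by lemma \ref{lem:telescope}b. The space of extensions of $\omega$ is therefore
\[\Map(\rH E,\br(\cV))\simeq\Map(\rH E,\Sigma^2\Ik),\]
where we have used theorem \ref{thm:brauer}. By \eqref{eqn:dual}, its $j$-th homotopy group is $\Hom(\pi_{2-j}\rH E,\bk^\times)$. This is $\Hom(E,\bk^\times)$ for $j=2$, and it vanishes otherwise.
\end{proof}

\begin{proposition}\label{prop:properties}
Let $F:\fS\to\Modf(\cV)$ be a fibre 2-functor.
\begin{enumerate}
\item[a.] If $\Omega\fS$ is a tensor category, then $F$ is exact and faithful on $\Hom$-categories.
\item[b.] If the 1-morphisms of $\fS$ have right adjoints and $\cV$ is $\SVec$ or $\Ver_p$, then every $F(X)$ is the category of modules over a separable algebra, and so is finite semisimple.
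\end{enumerate}
\end{proposition}

\begin{proof}
For part a, by duality it is enough to consider $\Hom(I,X)$. Write $X=X^0\boxplus X'$ with $X^0\simeq\iota_\cC(\cC_A)$, and let $\omega=\Omega F$. The functor in question is the exact faithful functor $\cC_A\to\cV_{\omega(A)}$ induced by $\omega$, followed by the inclusion of the summand $F(X^0)$ of $F(X)$.

For part b, write $F(X)=\cV_A$. The coevaluation of $X$ has a right adjoint, and $F$ preserves duals and adjoints. So the functor $\cV\to{}_A\cV_A$, $U\mapsto U\otimes A$, has a right exact right adjoint $R$. As $\cV$ is semisimple, $\Hom_{A\text{-}A}(A,-)\cong\Hom(\one,R(-))$ is exact. Hence the multiplication of $A$ has a bimodule section. Every $A$-module is then a summand of a free one, and so is projective.
\end{proof}

\begin{proof}[Proof of theorem \ref{main:deligne}]
By theorem \ref{main:extension}, equivalence classes of fibre 2-functors $\fS\to\Modf(\cV)$ correspond bijectively to isomorphism classes of fibre functors $\Omega\fS\to\cV$. In characteristic zero, a symmetric tensor category has a fibre functor to $\SVec$ if and only if it has moderate growth \cite{Del02}. In characteristic $p$, it has one to $\Ver_p$ if and only if it is Frobenius exact and has moderate growth \cite{CEO}. This gives a and b, and c follows from theorem \ref{thm:CF}. The claim about semisimple 2-categories is proposition \ref{prop:properties}b. Finally, a symmetric fusion category has a fibre functor to $\SVec$, respectively $\Ver_p$, which is unique up to isomorphism \cite{Del02,Os,EOV}.
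\end{proof}

We end with two examples concerning the hypotheses of theorem \ref{main:extension}. The first shows that the target cannot be an arbitrary category satisfying theorem \ref{thm:BEO}a, even in characteristic two, where there are no fermions.

\begin{example}
Let $n\ge2$, and write $\Ver_{2^n}=\cW\oplus\cJ$ with $\cW=\Ver_{2^n}^+$. The category $\cW$ satisfies theorem \ref{thm:BEO}a by \cite{BEO}. By theorem \ref{thm:brauer}, a simple algebra in $\cW$ is of the form $y\otimes y^*$ with $y$ in $\Ver_{2^n}$, and $y$ must be homogeneous. As $\cJ$ contains no invertible object, $\Br(\cW)$ has order two and is generated by $\cJ$. Place $\cW$ and $\cJ$ in degrees $0$ and $2$ to obtain a commutative algebra $B$ in $\Mod(\cW)[\bZ_4]$. Let $L$ be the free $B$-module on a generator of degree one, so that $L\Box L\simeq\cJ\boxtimes_\cW B$. The $B$-modules $(\cM\boxtimes_\cW B)\boxplus(\cM'\boxtimes_\cW L)$, with $\cM$ and $\cM'$ finite, form a symmetric tensor 2-category $\fS$ with $\Omega\fS=\cW$. The identity of $\cW$ does not extend to a symmetric monoidal 2-functor $\fS\to\Modf(\cW)$, as the image of $L$ would be a square root of $\cJ$ in $\Br(\cW)$.
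\end{example}

\begin{example}
Axiom b of definition \ref{def:tensor2cat} cannot be omitted. Let $\chr\bk=0$, and let $\fS$ be obtained from the oriented two-dimensional bordism 2-category by linearizing its $\Hom$-categories and freely adding finite colimits. It is rigid, and every commutative Frobenius algebra defines a fibre functor $\Omega\fS\to\SVec$. The coevaluation of the point has a right adjoint, and the resulting monad is the circle. As in the proof of proposition \ref{prop:properties}b, a fibre 2-functor sends the circle to the centre $R(A)$ of a separable superalgebra $A$. This centre is reduced, so the fibre functor defined by $\bk[x]/(x^2)$ does not extend.
\end{example}

\end{document}
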